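# A short proof of the Ponzano–Regge formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Ponzano–Regge formula for the 6j symbol, with its sign and an $O(1/k)$ error term, directly from Racah's sum. The volume, the six dihedral angles and the cancellation of exponential factors are all read off from one factorisation of a quadratic. The integration contour comes from counting the roots of an odd polynomial of degree at most five.

## 1. The theorem and what is new

Fix a nondegenerate Euclidean tetrahedron whose faces have side lengths
$$(j_1,j_2,j_3),\quad (J_1,j_2,J_3),\quad (J_1,J_2,j_3),\quad (j_1,J_2,J_3).$$
Let $V$ be its volume. For an edge $e$, let $j_e$ be its length and $\theta_e\in(0,\pi)$ its exterior dihedral angle.

Let $k\to\infty$ through values for which every $kj_e$ is an integer or half-integer and the sum of the $kj_e$ around each face is an integer. If the $j_e$ are admissible spins, every positive integer $k$ qualifies.

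**Theorem.** With $\Phi_k=\frac\pi4+\sum_e\left(kj_e+\frac12\right)\theta_e$,
$$
\begin{Bmatrix}kj_1&kj_2&kj_3\\ kJ_1&kJ_2&kJ_3\end{Bmatrix}
=\frac{\operatorname{Re}\left[e^{i\Phi_k}\,(1+O(1/k))\right]}{\sqrt{12\pi k^3V}}
=\frac{\cos\Phi_k+O(1/k)}{\sqrt{12\pi k^3V}} .
$$

This is Theorem 1 of Gurau [Gu], with his factor $1+O(1/k)$ on each of the two conjugate saddle contributions written out. Implied constants depend only on the tetrahedron.

### Previous work

Ponzano and Regge [PR] conjectured the formula, and Schulten and Gordon [SG] derived it by a WKB argument. Roberts [Ro] gave the first rigorous proof, using geometric quantisation and stationary phase on a product of twelve spheres. Charles [Ch] gave another, using Toeplitz operators.

Multidimensional stationary phase has also been applied to the square of the symbol [BS, FL, CM] and to coherent-state integrals [KS]. Garoufalidis and van der Veen [GV] proved that asymptotic expansions exist for all spin networks.

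The simplest derivation I know is Gurau's [Gu], continued to higher order in [DL]. It applies Stirling's formula to Racah's sum, finds a quadratic saddle point equation, and groups the result by edges. I keep that outline. His argument has two costs.

- **Algebra.** The volume, the angles and the moduli come from three separate computations. The first expands a discriminant of degree six in six variables. The other two are omitted, and are described as "extremely tedious" and "tedious".
- **Analysis.** A sum whose terms alternate in sign is treated as a Riemann sum, and no contour through the complex saddle points is given.

### What is new

The theorem is known. The contribution is a simpler and complete proof, resting on two lemmas.

1. **Lemma 1** replaces all three computations by the factorisation (5), in which $e^{\pm i\theta_e}$ appears explicitly. It needs no discriminant, Cayley–Menger determinant or addition of arctangents.
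2. **Lemma 2** shows that the curve on which the derivative of the exponent is real is a valid contour for every tetrahedron. It needs no case distinctions.

I have not found the factorisation or this contour argument in the literature. The coordinates in Lemma 1 are the classical elliptic coordinates with foci at the ends of an edge. Akopyan and Izmestiev [AI] used the same confocal geometry to prove the Regge symmetry. The values (3) are those asserted in [Gu], and their half-angle form appears in [BL]. Contours for the related $b$-6j symbols are constructed in [LMSWY].

None of these results is used below. The proof uses only the residue theorem, the Stirling and reflection formulas for $\Gamma$, and Laplace's method in one variable.

## 2. Notation

Let $v_1\le v_2\le v_3\le v_4$ be the perimeters of the faces. Let $p_1\le p_2\le p_3$ be the perimeters of the three quadrilaterals obtained by deleting a pair of opposite edges. Sums and products over $v$ or $p$ run over these lists. The notation $v\ni e$ or $p\ni e$ restricts them to the two faces or two quadrilaterals containing $e$.

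Each difference $p-v$ equals $b+c-a$ for some face with sides $a,b,c$. Hence $v_4<p_1$, and all $kv$ and $kp$ are integers. Also $\sum v=\sum p$, so
$$\sum_v(x-v)+\sum_p(p-x)=x. \tag{1}$$

As in [Gu], we start from Racah's formula [Ra], which says that the symbol equals
$$
\prod_{\text{faces }(a,b,c)}\Delta(ka,kb,kc)^{1/2}\ \sum_{t=kv_4}^{kp_1}(-1)^tT(t), \tag{2}
$$
where
$$
\Delta(a,b,c)=\frac{(a+b-c)!\,(a-b+c)!\,(b+c-a)!}{(a+b+c+1)!},\qquad
T(t)=\frac{\Gamma(t+2)}{\prod_v\Gamma(t-kv+1)\prod_p\Gamma(kp-t+1)} .
$$

For a side $a$ of a face $(a,b,c)$, put
$$r_a=\sqrt{\frac{(b+c+a)(b+c-a)}{(a+b-c)(a-b+c)}} .$$
This is the cotangent of half the opposite angle. For an edge $e$, let $\rho_e$ be the product of the numbers $r$ attached to $e$ by its two faces.

Finally, let $\mathbb H$ be the open upper half-plane, and put
$$U(x)=\prod_v(x-v),\qquad P(x)=x\prod_p(x-p),\qquad Q=U-P .$$
All logarithms, powers and arguments are principal.

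## 3. The factorisation

**Lemma 1.** *The polynomial $Q$ is a quadratic, positive on $\mathbb R$. Its root $z\in\mathbb H$ satisfies*
$$
Q'(z)=24\,iV,\qquad
\frac{\prod_{v\ni e}(z-v)}{\prod_{p\ni e}(p-z)}=\rho_e\,e^{i\theta_e}\quad\text{for every edge }e. \tag{3}
$$

*Proof.* Fix $e$ and write $\theta=\theta_e$. The claims are invariant under scaling, so we may place the ends of $e$ at $(\mp1,0,0)$. Let the other two vertices be at distances $\sigma\pm\tau$ and $\sigma'\pm\tau'$ from these ends, and at distance $d$ from each other. Then $\sigma,\sigma'>1>|\tau|,|\tau'|$. Define positive numbers $K,m,n$ by
$$K=\sigma\sigma'-\tau\tau',\qquad m^2=(\sigma^2-1)(\sigma'^2-1),\qquad n^2=(1-\tau^2)(1-\tau'^2).$$
By definition, $\rho_e=m/n$.

The unprimed vertex has first coordinate $\sigma\tau$ and squared norm $\sigma^2+\tau^2-1$. Its squared distance from the line of $e$ is therefore $(\sigma^2-1)(1-\tau^2)$. The same holds with primes, so the two distances from that line have product $mn$. Hence $V=\frac13mn\sin\theta$ and
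$$d^2=\sigma^2+\tau^2+\sigma'^2+\tau'^2-2-2\sigma\tau\sigma'\tau'+2mn\cos\theta .$$
Equivalently,
$$K^2-d^2=m^2+n^2-2mn\cos\theta>0. \tag{4}$$

The seven perimeters are as follows.

| | containing $e$ | not containing $e$ |
|---|---|---|
| faces | $2+2\sigma,\ \ 2+2\sigma'$ | $d+\sigma+\sigma'\pm(\tau+\tau')$ |
| quadrilaterals | $2+d+\sigma+\sigma'\pm(\tau-\tau')$ | $2\sigma+2\sigma'$ |

Put $s=x-\sigma-\sigma'-1$, $X=s-\sigma\sigma'$ and $Y=s-d-\tau\tau'$, so that $Y-X=K-d$. The table gives
$$
\begin{aligned}
N&:=\prod_{v\ni e}(x-v)=(s-1)^2-(\sigma-\sigma')^2=X^2+2(\sigma\sigma'-1)X+m^2,\\
D&:=\prod_{p\ni e}(p-x)=(s-d-1)^2-(\tau-\tau')^2=Y^2+2(\tau\tau'-1)Y+n^2,\\
P/D&=(s+1)^2-(\sigma+\sigma')^2=N+4X,\\
U/N&=(s-d+1)^2-(\tau+\tau')^2=D+4Y .
\end{aligned}
$$
Therefore
$$Q/4=NY-DX=(K+d)XY+m^2Y-n^2X,$$
which is a quadratic in $x$ with positive leading coefficient. Multiply by $K-d=Y-X$ and use (4). The right side becomes $n^2X^2-2mn\cos\theta\,XY+m^2Y^2$, so
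$$
\boxed{(K-d)\,Q=4\,\bigl(nX-me^{i\theta}Y\bigr)\bigl(nX-me^{-i\theta}Y\bigr).} \tag{5}
$$

Let $z$ be the root of the first factor. At $z$ we have $(n-me^{i\theta})Y=n(K-d)\neq0$. Differentiating (5) gives
$$Q'(z)=\frac{4\,(n-me^{i\theta})\cdot 2im\sin\theta\,Y}{K-d}=8i\,mn\sin\theta=24\,iV .$$
Since $Q$ is a real quadratic with positive leading coefficient, this forces $z\in\mathbb H$. So $Q>0$ on $\mathbb R$, and $z$ does not depend on $e$. Finally, $NY=DX$ at $z$, so there $N/D=X/Y=(m/n)e^{i\theta}$. ∎

## 4. The contour

Stirling's formula will produce the exponent
$$f(x)=i\pi x+x\log x-\sum_v(x-v)\log(x-v)-\sum_p(p-x)\log(p-x).$$
It is holomorphic on $\mathbb H$ and extends continuously to $\overline{\mathbb H}$. Its derivative satisfies
$$f'(x)=i\pi+\log x-\sum_v\log(x-v)+\sum_p\log(p-x),\qquad e^{f'}=P/U .$$

**Lemma 2.** *There is a continuous arc $\gamma(\xi)=\xi+i\eta(\xi)$, $\alpha\le\xi\le\beta$, with the following properties.*

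1. *It joins a real point $\alpha\in[v_3,v_4]$ to a real point $\beta\in[p_1,p_2]$. Between them it is analytic and lies in $\mathbb H$.*
2. *The function $\varphi=f'\circ\gamma$ is real on $(\alpha,\beta)$, and $\varphi'<0$.*
3. *$\varphi$ has a zero $\xi_0$, and $\gamma(\xi_0)=z$.*

*In particular $(\operatorname{Re}f\circ\gamma)'=\operatorname{Re}(\varphi\gamma')=\varphi$, so $\operatorname{Re}f$ attains its maximum on the arc only at $z$.*

*Proof.* Let $\omega=\operatorname{Im}f'$. Then $\omega\to-2\pi$ as $x\to\infty$ in $\mathbb H$. At real $\xi$ other than $0$, the $v$ and the $p$,
$$\omega(\xi+i0)=\pi+\arg\xi-\pi\,\#\{v>\xi\}-\pi\,\#\{p<\xi\}.$$
This equals $\pi$ on $(v_4,p_1)$ and is negative outside $[v_3,p_2]$.

*Zeros on a vertical line.* Fix $\xi\in\mathbb R$ and let $x=\xi+iy$. The function
$$|PU|\sin\omega=\operatorname{Im}(P\overline U)=\operatorname{Im}(P\overline Q)$$
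is an odd polynomial in $y$ of degree at most $4+2$, hence at most $5$. Suppose that $\omega=0$ at a height $y_0>0$. Since $\omega\to-2\pi$, the polynomial is not identically zero, and $\omega=-\pi$ at some height $y_1>y_0$. The five roots $0,\pm y_0,\pm y_1$ are then all its roots, and they are simple. So $y_0$ is the only zero of $\omega$ on this half-line, $\partial_y\omega\ne0$ there, and $\omega>0$ below it.

*The arc.* By the implicit function theorem, $\{\omega=0\}$ is the graph of an analytic function $\eta>0$ on an open set $E\subset\mathbb R$. The boundary values of $\omega$ give $(v_4,p_1)\subset E\subset[v_3,p_2]$. Let $(\alpha,\beta)$ be the component of $E$ containing $(v_4,p_1)$.

The function $\eta$ is bounded, because $\omega\to-2\pi$ at infinity. It tends to $0$ at $\alpha$ and $\beta$, because a positive limit point would put that endpoint in $E$. This proves (1).

*The saddle.* On the arc, $\varphi=\log|P/U|$ is real. Also $\varphi'=f''\gamma'$ never vanishes, since $\operatorname{Re}f''=\partial_y\omega\neq0$. Because $Q>0$ on $\mathbb R$,
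$$P(\alpha)<U(\alpha)\le0,\qquad 0\le P(\beta)<U(\beta).$$
So $\varphi$ is positive near $\alpha$ and negative near $\beta$. Hence $\varphi'<0$ and $\varphi$ has a zero $\xi_0$. At $\gamma(\xi_0)\in\mathbb H$ we have $P=U$, so $\gamma(\xi_0)=z$. ∎

## 5. Proof of the theorem

Write $\ell_e=kj_e+\frac12$, and let $\simeq$ mean equality up to a complex factor $1+O(1/k)$.

### Step 1. Stirling's formula

We use $\Gamma(1+w)=\sqrt{2\pi}\,w^{w+1/2}e^{-w}(1+O(1/|w|))$, valid as $w\to\infty$ with $|\arg w|\le\pi-\varepsilon$. For a face it gives
$$\Delta(ka,kb,kc)\simeq2\pi\,r_a^{-2ka-1}\,r_b^{-2kb-1}\,r_c^{-2kc-1}.$$
Indeed, on both sides $a+b-c$ has exponent $k(a+b-c)+\frac12$, and $a+b+c$ has exponent $-k(a+b+c)-\frac32$. Hence
$$\prod_{\text{faces}}\Delta^{1/2}\simeq(2\pi)^2\prod_e\rho_e^{-\ell_e}. \tag{6}$$
By (1), it also gives, uniformly on compact subsets of $\mathbb H$,
$$e^{i\pi kx}\,T(kx)\simeq\frac{g(x)\,e^{kf(x)}}{(2\pi)^3k^2},\qquad g(x)=x^{3/2}\prod_v(x-v)^{-1/2}\prod_p(p-x)^{-1/2}. \tag{7}$$

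Near the real axis an upper bound will suffice. We have $1/\Gamma(1+w)=O(|w^{-w}e^{w}|)$ on all of $\mathbb C$. This is clear for bounded $w$, and follows from Stirling's formula for $\operatorname{Re}w\ge0$. For $\operatorname{Re}w<0$, apply Stirling's formula to $\Gamma(-w)$ and use
$$\frac1{\Gamma(1+w)}=-\frac{\Gamma(-w)\sin\pi w}{\pi},\qquad |\sin\pi w|\le e^{\pi|\operatorname{Im}w|}=\left|\frac{w^{-w}}{(-w)^{-w}}\right| .$$
So, uniformly on compact subsets of $\overline{\mathbb H}\cap\{\operatorname{Re}x>0\}$,
$$e^{i\pi kx}\,T(kx)=O\bigl(k^{3/2}e^{k\operatorname{Re}f(x)}\bigr). \tag{8}$$

### Step 2. The sum as an integral

We move the ends of $\gamma$ slightly to avoid poles. By Lemma 2, there are $\delta>0$ and small half-discs in $\overline{\mathbb H}$, centred at $\alpha$ and $\beta$, on which $\operatorname{Re}f\le\operatorname{Re}f(z)-\delta$. Fix $\alpha'\in(\alpha,\xi_0)$ and $\beta'\in(\xi_0,\beta)$ with $\gamma(\alpha')$ and $\gamma(\beta')$ in the respective half-discs.

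Let $\alpha_k<\alpha$ and $\beta_k>\beta$ be the nearest points of $\frac1k(\mathbb Z+\frac12)$ on those sides. Let $\mathcal C$ be the path that runs straight from $\alpha_k$ to $\gamma(\alpha')$, follows $\gamma$ to $\gamma(\beta')$, and runs straight to $\beta_k$.

The function $\pi T(t)/\sin\pi t$ has residue $(-1)^tT(t)$ at each positive integer $t$, and this is zero outside $[kv_4,kp_1]$. Integrate it around the loop formed by $k\mathcal C$ and its mirror image. Since $T$ is real on the real axis,
$$
\sum_t(-1)^tT(t)=-\operatorname{Im}\int_{k\mathcal C}\frac{T(t)\,dt}{\sin\pi t}=2k\operatorname{Re}I,
\qquad I=\int_{\mathcal C}\frac{e^{i\pi kx}\,T(kx)}{1-e^{2\pi ikx}}\,dx. \tag{9}
$$

The two straight pieces of $k\mathcal C$ leave points of $\mathbb Z+\frac12$ at angles bounded away from $0$ and $\pi$. So $1-e^{2\pi ikx}$ is bounded away from zero on them. By (8), they contribute $O(k^{3/2}e^{-k\delta}|e^{kf(z)}|)$ to $I$. On the rest of $\mathcal C$, formula (7) applies and $e^{2\pi ikx}$ is exponentially small.

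Now recall Laplace's method [Ol, Ch. 4, §7]. Let $A$ and $h$ be complex-valued and analytic on a compact interval. Suppose that $\operatorname{Re}h$ is maximal only at an interior point $\xi_0$, where $h'=0$, $\operatorname{Re}h''<0$ and $A\ne0$. Then
$$\int Ae^{kh}\,d\xi\simeq A(\xi_0)\,e^{kh(\xi_0)}\sqrt{\frac{2\pi}{-kh''(\xi_0)}}.$$
A uniform factor $1+O(1/k)$ in the integrand does not affect this, since $\int|e^{kh}|\,d\xi=O(k^{-1/2}|e^{kh(\xi_0)}|)$.

Take $h=f\circ\gamma$ and $A=(g\circ\gamma)\gamma'$ on $[\alpha',\beta']$. At $\xi_0$ we have $h'=0$ and $h''=f''(z)\gamma'^2=\varphi'\gamma'$, whose real part is $\varphi'<0$. By Lemma 2 the hypotheses hold, and
$$
I\simeq(2\pi k)^{-5/2}\,\mu\,g(z)\,e^{kf(z)},\qquad \mu=\frac{\gamma'(\xi_0)}{\sqrt{-h''(\xi_0)}} . \tag{10}
$$
Here $\mu^2=-1/f''(z)$ and $|\arg\mu|=\frac12|\arg\gamma'(\xi_0)|<\pi/4$.

### Step 3. The value at the saddle

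Put
$$L=\log z+\sum_p\log(p-z),\qquad \lambda_e=\sum_{v\ni e}\log(z-v)-\sum_{p\ni e}\log(p-z).$$
The $\ell_e$ add up to $kv+\frac32$ around a face and to $kp+2$ around a quadrilateral. Comparing the coefficient of each logarithm gives
$$g(z)\,e^{kf(z)}=\exp\Bigl((kz+2)f'(z)-\tfrac12L+\sum_e\ell_e\lambda_e\Bigr), \tag{11}$$
and $f'(z)=0$ by Lemma 2. Lemma 1 determines the remaining terms up to branches, which we now fix.

*The angles.* By (3), $e^{\lambda_e}=\rho_ee^{i\theta_e}$. For $v<p$, the number $\arg(z-v)-\arg(p-z)$ is the sum of two angles of the triangle with vertices $v,p,z$, so it lies in $(0,\pi)$. Thus $0<\operatorname{Im}\lambda_e<2\pi$, and
$$\lambda_e=\log\rho_e+i\theta_e. \tag{12}$$

*The amplitude.* Differentiating $e^{f'}=P/U$ at $z$ gives $f''(z)=-Q'(z)/P(z)=24\,iVe^{-L}$. Hence $(\mu e^{-L/2})^2=i/(24V)$.

We have $\operatorname{Im}L<\arg z<\pi$. From $f'(z)=0$ we also have $\operatorname{Im}L=\sum_v\arg(z-v)-\pi>-\pi$. So $|\arg(\mu e^{-L/2})|<3\pi/4$, which selects the root
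$$\mu\,e^{-L/2}=\frac{e^{i\pi/4}}{\sqrt{24V}}. \tag{13}$$

Equations (10)–(13) give
$$I\simeq\frac{e^{i\Phi_k}}{(2\pi k)^{5/2}\sqrt{24V}}\prod_e\rho_e^{\ell_e}.$$
Insert this, (6) and (9) into (2). The powers of $\rho_e$ cancel, and the symbol equals
$$
\frac{2k\,(2\pi)^2}{(2\pi k)^{5/2}\sqrt{24V}}\,\operatorname{Re}\left[e^{i\Phi_k}(1+O(1/k))\right]
=\frac{\cos\Phi_k+O(1/k)}{\sqrt{12\pi k^3V}} .\qquad∎
$$

## References

- [AI] A. Akopyan, I. Izmestiev, *The Regge symmetry, confocal conics, and the Schläfli formula*, arXiv:1903.04929.
- [BL] V. Bonzom, E. R. Livine, *Self-duality of the 6j-symbol and Fisher zeros for the tetrahedron*, arXiv:1905.00348.
- [BS] J. W. Barrett, C. M. Steele, *Asymptotics of relativistic spin networks*, Class. Quantum Grav. 20 (2003).
- [Ch] L. Charles, *On the quantization of polygon spaces*, arXiv:0806.1585.
- [CM] F. Costantino, J. Marché, *Generating series and asymptotics of classical spin networks*, J. Eur. Math. Soc. 17 (2015), 2417–2452.
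- [DL] M. Dupuis, E. R. Livine, *Pushing further the asymptotics of the 6j-symbol*, arXiv:0905.4188.
- [FL] L. Freidel, D. Louapre, *Asymptotics of 6j and 10j symbols*, arXiv:hep-th/0209134.
- [Gu] R. Gurau, *The Ponzano–Regge asymptotic of the 6j symbol: an elementary proof*, Ann. Henri Poincaré 9 (2008), 1413–1424; arXiv:0808.3533.
- [GV] S. Garoufalidis, R. van der Veen, *Asymptotics of classical spin networks* (with an appendix by D. Zagier), Geom. Topol. 17 (2013), 1–37.
- [KS] W. Kamiński, S. Steinhaus, *Coherent states, 6j symbols and properties of the next to leading order asymptotic expansions*, arXiv:1307.5432.
- [LMSWY] T. Liu, S. Ming, X. Sun, B. Wu, T. Yang, *Asymptotics of b-6j symbols and anti-de Sitter tetrahedra*, arXiv:2511.20953.
- [Ol] F. W. J. Olver, *Asymptotics and Special Functions*, Academic Press, 1974.
- [PR] G. Ponzano, T. Regge, *Semiclassical limit of Racah coefficients*, in Spectroscopic and Group Theoretical Methods in Physics, North-Holland, 1968, 1–58.
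- [Ra] G. Racah, *Theory of complex spectra II*, Phys. Rev. 62 (1942), 438–462.
- [Ro] J. Roberts, *Classical 6j-symbols and the tetrahedron*, Geom. Topol. 3 (1999), 21–66.
- [SG] K. Schulten, R. G. Gordon, *Semiclassical approximations to 3j- and 6j-coefficients for quantum-mechanical coupling of angular momenta*, J. Math. Phys. 16 (1975), 1971–1988.
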